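\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sma}{\wedge}
\newcommand{\lar}{\longrightarrow}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hEn}{\widehat{E(n)}}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[$THH$ of regular quotients]{Topological Hochschild homology and cohomology of regular quotients via Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=R/I$ be a regular quotient of an even commutative $S$-algebra, with any $A_\infty$ structure. We show that $A\sma_R A^{op}$ is the Koszul complex of the bimodule $A$ on any sequence of Hochschild cohomology classes whose Jacobian is invertible. The proof consists of a Leibniz rule and a count of ranks.

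This gives a short proof of Angeltveit's calculation of topological Hochschild homology and cohomology of $A$. In particular, topological Hochschild cohomology of $2$-periodic Morava $K$-theory is a power series ring over Morava $E$-theory modulo relations whose linear part is the commutator matrix of the multiplication, and it is Morava $E$-theory itself exactly when this matrix is invertible.
\end{abstract}

\maketitle

\section{Introduction}
Our aim is to give a short proof of Angeltveit's calculation \cite{An} of topological Hochschild homology and cohomology of regular quotients, the main example being Morava $K$-theory. Let $R$ be an even commutative $S$-algebra, let $I\subset R_*$ be generated by a regular sequence $(x_1,\ldots,x_m)$, and give $A=R/I$ any $A_\infty$ $R$-algebra structure. We write $THH_R(A)$ for topological Hochschild cohomology and $THH^R(A)$ for topological Hochschild homology.

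Angeltveit's theorem says that
\begin{align}
\pi_*THH_R(A)&\cong R_*[[q_1,\ldots,q_m]]/(x_1-f_1,\ldots,x_m-f_m),\label{eq:intro1}\\
\pi_*THH^R(A)&\cong \Gamma_{R_*}[\bar q_1,\ldots,\bar q_m]/(x_1-f_1,\ldots,x_m-f_m)\label{eq:intro2}
\end{align}
for power series $f_i$ which depend on the $A_\infty$ structure. They have no constant term, and their linear part is a matrix $C(\phi)$ that records the commutators of the multiplication $\phi$. In the generic case, where $C(\phi)$ is invertible,
\begin{equation}\label{eq:intro3}
THH_R(A)\simeq R_A\qquad\text{and}\qquad THH^R(A)\simeq R[I^{-1}]/IR,
\end{equation}
with $R_A$ the $A$-localization of $R$. The $2$-periodic Morava $K$-theory $K_n$ has generic structures over Morava $E$-theory $E_n$ at every prime and height, and the ground ring $E_n$ can be replaced by the sphere. For these structures, therefore,
\begin{equation}\label{eq:intro4}
THH_S(K_n)\simeq E_n.
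\end{equation}
We prove all of these statements, with no further hypotheses (Theorems \ref{thm:generic}, \ref{thm:general}, \ref{thm:exists} and \ref{thm:sphere}).

The idea is to regard the $x_i$ as self-maps of the bimodule $A$, on the same footing as the $q_i$. A class $y\in\pi_*THH_R(A)$ which acts as zero on $A_*$ has partial derivatives $\partial_jy\in A_*$, and the Jacobian of $(x_1,\ldots,x_m)$ is $C(\phi)$ almost by definition. We show that if $y_1,\ldots,y_m$ have invertible Jacobian, then the Koszul complex of $A$ on these classes is the free bimodule $A\sma_RA^{op}$. Mapping into $A$ gives
\begin{equation}\label{eq:intro5}
THH_R(A)/(y_1,\ldots,y_m)\simeq A.
\end{equation}
With $y=x$ this says that $R\to THH_R(A)$ is an equivalence modulo $I$, which is the generic case. No spectral sequence, Morita theory or obstruction theory is involved. In general a parity argument supplies classes $q_i$ whose Jacobian is the identity. Then (\ref{eq:intro5}) shows that every class is a power series in the $q_i$, and $f_i$ is the expansion of $x_i$.

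Baker and Lazarev \cite{BL} proved the first result of this kind, $THH_{KU}(KU/2)\simeq KU^\wedge_2$. They identified $A\sma_RA^{op}$ with the endomorphism ring of $A$ and applied a double centralizer theorem based on \cite{DG}. Angeltveit extended their argument to the generic case. For the general case he modeled $THH$ by cyclohedra and developed an obstruction theory for traces, which finds the hidden extensions in the spectral sequences for $THH$. The matrix $C(\phi)$ goes back to Strickland \cite{St} for $m=1$, and was later studied as a bilinear form by Jeanneret and W\"uthrich \cite{JW}. For structures that arise as Thom spectra there are other approaches \cite{Ba,BSS,HL}; in particular Hopkins and Lurie construct Azumaya structures on $K_n$ in this way.

Koszul complexes on cohomology classes are a standard tool in algebra, and we have borrowed them from there. Our bimodules $L(y)$ imitate Carlson's modules $L_\zeta$, see \cite{BC}. For a complete intersection quotient of ordinary rings, the fact that the diagonal finitely builds the enveloping algebra is in the work of Dwyer, Greenlees and Iyengar \cite{DGI} and of Briggs, Iyengar, Letz and Pollitz \cite{BILP}, and our $\partial_j$ are the analogue of the description of $HH^2$ in \cite[\S 2]{BILP}. In that setting the $x_i$ vanish in Hochschild cohomology. What we add is that for ring spectra they can serve as the Koszul classes themselves, and that a single lemma then covers both the generic and the general case.

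There are further results in \cite{An} about the nonlinear coefficients of the $f_i$, namely how they respond to a change of $A_k$ structure for $k\geq3$, and their leading terms for $K(n)$. These are not needed for (\ref{eq:intro1})--(\ref{eq:intro4}), and we do not reprove them.

\subsection*{Organization}
Section \ref{sec:comm} defines $C(\phi)$ and proves the Leibniz rule. Section \ref{sec:koszul} identifies the Koszul complex and draws the consequences. In section \ref{sec:calc} we apply this first to the $x_i$ and then to the $q_i$, and we construct generic structures on $K_n$. Section \ref{sec:sphere} changes the ground ring to the sphere. The cohomological half of the generic case, in Theorem \ref{thm:generic}, can be read directly after Theorem \ref{thm:koszul}.

\subsection*{Notation}
We work in the framework of \cite{EKMM}. Smash products and function spectra are derived, and are taken over $R$ when unadorned. A spectrum is \emph{even} if its odd homotopy groups vanish. Elements of graded groups, including power series, are homogeneous, and $d_i=|x_i|$.

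All we assume about $A$ is that it is an $A_\infty$ $R$-algebra whose unit induces an isomorphism $R_*/I\cong A_*$. We replace it by an equivalent associative $R$-algebra and put $B=A\sma A^{op}$. A bimodule is a left $B$-module, and
\begin{equation}
Z=THH_R(A)=F_B(A,A),\qquad THH^R(A)=A\sma_BA.
\end{equation}
The localization $R_A$ is the $I$-adic completion of $R$, with homotopy ring $(R_*)^\wedge_I$ \cite{GM}. We write $R[I^{-1}]/IR$ for the smash product of the cofibers $R[x_i^{-1}]/x_iR$ of the maps $x_i:\Sigma^{d_i}R\to R[x_i^{-1}]$.

Let $E_n$ be the Morava $E$-theory of a formal group of height $n$ over a perfect field $k$ of characteristic $p$. Then $K_n=E_n/(p,u_1,\ldots,u_{n-1})$ has homotopy ring $k[u^{\pm1}]$. Similarly $K(n)=\hEn/(p,v_1,\ldots,v_{n-1})$, where $\hEn$ is the completed Johnson--Wilson spectrum. Section numbers in \cite{An} refer to the version of December 2006.

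\section{Commutators}\label{sec:comm}
Let $x\in I$ have degree $d$, and let $\beta:R/x\to\Sigma^{d+1}R$ be the projection to the top cell. If $N$ is a left $A$-module then $xN_*=0$, so restriction to the bottom cell gives a short exact sequence
\begin{equation}\label{eq:ses}
0\lar N_{t+d+1}\overset{\beta^*}{\lar}[\Sigma^tR/x,N]\lar N_t\lar0.
\end{equation}
Since $A$ is even, there is a unique map $h_x:R/x\to A$ extending the unit. We abbreviate $h_{x_i}$ to $h_i$. The product
\begin{equation}\label{eq:prod}
h_1\cdots h_m:R/x_1\sma\cdots\sma R/x_m\lar A
\end{equation}
is an equivalence, because on both sides the homotopy is $R_*/I$, generated by $1$. Each $A\sma R/x_i$ splits as $A\vee\Sigma^{d_i+1}A$, so $B_*$ is a free $A_*$-module of rank $2^m$.

By (\ref{eq:ses}) there is a unique $\alpha_x\in B_{d+1}$ with $\alpha_x\circ\beta=h_x\sma1-1\sma h_x$. We write $\alpha_i$ for $\alpha_{x_i}$. On a homotopy class $w$ of a bimodule, $\alpha_x$ acts as the commutator with $h_x$:
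\begin{equation}\label{eq:comm}
(\alpha_xw)\circ\beta=h_x\cdot w-w\cdot h_x.
\end{equation}
Being odd, $\alpha_x$ acts as zero on $A_*$.

\begin{lemma}\label{lem:leibniz}
Let $N$ and $N'$ be bimodules, $w\in N_*$ and $w'\in N'_*$. In $\pi_*(N\sma_AN')$ we have
\begin{equation}
\alpha_x(w\otimes w')=\alpha_xw\otimes w'+(-1)^{|w|}w\otimes\alpha_xw'.
\end{equation}
\end{lemma}

\begin{proof}
Write $h=h_x$. As we smash over $A$, we have $(w\cdot h)\otimes w'=w\otimes(h\cdot w')$, and so
\[
h\cdot(w\otimes w')-(w\otimes w')\cdot h=(h\cdot w-w\cdot h)\otimes w'+w\otimes(h\cdot w'-w'\cdot h).
\]
Substitute (\ref{eq:comm}) and cancel $\beta$, using (\ref{eq:ses}). The sign comes from moving the odd cell of $R/x$ past $w$.
\end{proof}

Now let $x,x'\in I$. Applying (\ref{eq:ses}) to $N=A$ and then to $N=F(R/x',A)$, we see that a degree zero map $R/x\sma R/x'\to A$ which vanishes on the bottom cell is uniquely an $A_*$-multiple of $\beta\sma\beta$. Let $\phi$ be the multiplication on $A$ and $\tau$ the twist map.

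\begin{definition}
Define $c(x,x')\in A_{|x|+|x'|+2}$ by
\begin{equation}\label{eq:c}
(\phi\tau-\phi)\circ(h_x\sma h_{x'})=c(x,x')\,\beta\sma\beta.
\end{equation}
The commutator matrix $C(\phi)$ has entries $c_{ij}=c(x_i,x_j)$.
\end{definition}

Composing with the twist changes the sign of both $\phi\tau-\phi$ and $\beta\sma\beta$, so $c$ is symmetric.

\begin{remark}\label{rem:matrix}
This is the matrix of \cite[\S5]{An}. Indeed, if $\phi$ is a smash product of multiplications $\phi_i$ on the $R/x_i$, then $h_i$ and $h_j$ commute for $i\neq j$. So $C(\phi)$ is diagonal, and $c_{ii}$ is the image of Strickland's class $c(\phi_i)$, defined by $\phi_i\tau-\phi_i=c(\phi_i)\beta\sma\beta$. Composing $\phi$ with $\prod(1\sma1+v_{ij}Q_i\sma Q_j)$, where the $Q_i$ are the Bocksteins, adds $v_{ij}\beta\sma\beta$ to $\phi(h_i\sma h_j)$, and hence adds $-v_{ij}-v_{ji}$ to $c_{ij}$. These two rules are Angeltveit's definition.
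\end{remark}

\section{Koszul complexes of bimodules}\label{sec:koszul}
A class $z\in Z_*$ acts on every bimodule $N=N\sma_AA$ by the map $1\sma_Az$, naturally in $N$. It follows that $Z_*$ is graded commutative, and that the actions of $z$ on $\pi_*F_B(N,M)$ through $N$ and through $M$ agree. On $A_*$, the class $z$ acts as multiplication by $\epsilon(z)=z(1)$. Let $J$ be the kernel of the surjective $R_*$-algebra map $\epsilon:Z_*\to A_*$. It contains the image of $I$.

Let $\Omega$ be the fiber of the multiplication $B\to A$. Then $\Omega_*$ is the kernel of $B_*\to A_*$, so it contains each $\alpha_x$. For $y\in J$ of even degree, let $L(y)$ be the fiber of the bimodule map $y:A\to\Sigma^{-|y|}A$. Since $y(1)=0$, there is a map of triangles
\begin{equation}\label{eq:ladder}
\begin{CD}
\Omega @>>> B @>>> A @>>> \Sigma\Omega\\
@V{\tilde y}VV @VVV @| @VV{\Sigma\tilde y}V\\
\Sigma^{-|y|-1}A @>>> L(y) @>>> A @>{y}>> \Sigma^{-|y|}A.
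\end{CD}
\end{equation}
The right hand square determines $\tilde y$, because $A$ is even. We define
\begin{equation}
\partial_xy=\tilde y(\alpha_x)\in A_{|x|+|y|+2},
\end{equation}
and write $\partial_j$ for $\partial_{x_j}$.

\begin{lemma}\label{lem:partial}
Let $x,x'\in I$, and let $y\in J$ and $z\in Z_*$ have even degree.
\begin{enumerate}
\item The map $\partial_x$ is additive, and $\partial_x(zy)=\epsilon(z)\partial_xy$.
\item The $A_*$-module $\pi_*L(y)$ is free on a class $1$ of degree zero and a class $e$ of odd degree, with $\alpha_x1=(\partial_xy)e$ and $\alpha_xe=0$.
\item We have $\partial_xx'=\pm c(x,x')$, with a sign independent of $x$ and $x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the uniqueness of $\tilde y$. For (2), $y$ is zero on homotopy, so $\pi_*L(y)$ is free on the unique lift of $1\in A_0$ and the image $e$ of the generator of $\pi_*\Sigma^{-|y|-1}A$. The formula for $\alpha_x1$ is the left hand square of (\ref{eq:ladder}), and $\alpha_xe=0$ because $\alpha_x$ kills $A_*$. For (3), we have $L(x')=F(R/x',A)$, with $1=h_{x'}$ and $e=\pm\beta$. For $w=h_{x'}$, the right hand side of (\ref{eq:comm}) is adjoint to $(\phi-\phi\tau)\circ(h_x\sma h_{x'})$. Now compare (2) with (\ref{eq:c}).
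\end{proof}

Replacing $\partial_x$ and $e$ by their negatives if necessary, we take the sign in (3) to be $+$.

\begin{definition}
A system of coordinates is a sequence $y=(y_1,\ldots,y_m)$ of even degree elements of $J$ such that the matrix $(\partial_jy_i)$ is invertible over $A_*$. Its Koszul complex is the bimodule
\begin{equation}
L(y)=L(y_1)\sma_A\cdots\sma_AL(y_m).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:koszul}
For any system of coordinates $y$, the bimodule map $B\to L(y)$ which sends $1$ to $1\otimes\cdots\otimes1$ is an equivalence over $A$.
\end{theorem}

\begin{proof}
Each $L(y_i)$ is free as a left $A$-module, so $\pi_*L(y)$ is the tensor product over $A_*$ of the $\pi_*L(y_i)$. We identify it additively with the exterior algebra $\Lambda_{A_*}(e_1,\ldots,e_m)$. By Lemmas \ref{lem:leibniz} and \ref{lem:partial}(2), $\alpha_j$ acts on it as left multiplication by $\sum_i(\partial_jy_i)e_i$. These $m$ linear forms generate the exterior algebra, since their matrix is invertible. Hence $B_*\to\pi_*L(y)$ is onto. Both sides are free $A_*$-modules of rank $2^m$, so it is an isomorphism. Finally, the projection $L(y)\to A$ takes $1\otimes\cdots\otimes1$ to $1$.
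\end{proof}

Taking powers of the $y_i$ turns this into a cell structure on $A$. We write $y^r$ for the sequence $(y_1^r,\ldots,y_m^r)$, and form $L(y^r)$ in the same way as $L(y)$.

\begin{proposition}\label{prop:regular}
Let $y$ be a system of coordinates. Then each $L(y^r)$ is a finite cell $B$-module, and $A\simeq\hocolim_rL(y^r)$.

If $M$ is an even bimodule, then $X=F_B(A,M)$ is even, each $y^r$ is a regular sequence on $X_*$, and $X_*\cong\varprojlim_rX_*/(y^r)$. Evaluation at $1$ induces an isomorphism $X_*/(y)\cong M_*$.
\end{proposition}

\begin{proof}
The octahedral axiom gives cofiber sequences
\[
L(y_i^r)\lar L(y_i^{r+1})\lar\Sigma^{-r|y_i|}L(y_i).
\]
The telescope of $y_i$ on $A$ is contractible, as $y_i$ is zero on $A_*$. So the homotopy colimit of the $L(y_i^r)$ is $A$, which we also denote by $L(y_i^\infty)$. Thus for $1\leq r_i\leq\infty$ the bimodule
\[
L(y_1^{r_1})\sma_A\cdots\sma_AL(y_m^{r_m})
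\]
has an exhaustive filtration whose quotients are finite wedges of even suspensions of $L(y)\simeq B$. The filtration is finite if the $r_i$ are. This proves the first statement, and shows that $F_B(-,M)$ takes each of these bimodules to an even spectrum.

Let $N_j=L(y_1^r)\sma_A\cdots\sma_AL(y_j^r)$, with $N_0=A$. There are triangles
\begin{equation}\label{eq:triangle}
N_j\lar N_{j-1}\overset{y_j^r}{\lar}\Sigma^{-r|y_j|}N_{j-1}.
\end{equation}
By evenness, $\pi_*F_B(-,M)$ turns them into short exact sequences. Hence $y^r$ is regular on $X_*$, and $\pi_*F_B(L(y^r),M)=X_*/(y^r)$. For $r=1$ this group is $M_*$ by Theorem \ref{thm:koszul}. The groups $X_*/(y^r)$ form a surjective tower, so the Milnor sequence identifies their limit with $X_*$.
\end{proof}

In particular, if $M_*\cong A_*$ as an $R_*$-module, a generator of $M_*$ is the image of $1$ under some bimodule map $A\to M$, and this map is an equivalence. We use this to pass to homology.

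\begin{proposition}\label{prop:homology}
Let $y$ be a system of coordinates and put $s=\sum(|y_i|+1)$. Then
\begin{equation}\label{eq:homology}
THH^R(A)\simeq\hocolim_r\Sigma^sF_B(A,L(y^r)).
\end{equation}
As a $Z_*$-module, $\pi_*THH^R(A)$ is the colimit of the modules $Z_*/(y^r)$ along multiplication by $y_1\cdots y_m$, graded so that the first term is $A_*$.
\end{proposition}

\begin{proof}
Apply $F_B(A,-)$ to the triangles (\ref{eq:triangle}). Since $y^r$ is regular on $Z_*$, induction on $j$ identifies $\pi_*F_B(A,L(y^r))$ with $Z_*/(y^r)$, its generator lying in degree $-\sum(r|y_i|+1)$. The map $L(y_i^r)\to L(y_i^{r+1})$ is induced by the identity on the source of $y_i^r$ and by $y_i$ on the target, so the transition maps are as stated.

For $r=1$ we find that $D=\Sigma^sF_B(A,B)$ has homotopy $A_*$. It is a right $B$-module, which is again the same thing as a bimodule, so $D\simeq A$ by the observation above. We obtain a natural map
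\[
A\sma_BN\simeq D\sma_BN\lar\Sigma^sF_B(A,N).
\]
It is an equivalence for $N=B$, hence for the finite cell modules $N=L(y^r)$. Now pass to the colimit over $r$.
\end{proof}

\section{Calculating $THH(R/I)$}\label{sec:calc}
It remains to find coordinates. We begin with the case where the $x_i$ will do.

\subsection*{The generic case}

\begin{theorem}\label{thm:generic}
If $C(\phi)$ is invertible, then the unit $R\to THH_R(A)$ is the $A$-localization of $R$, and $THH^R(A)\simeq R[I^{-1}]/IR$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:partial}(3), $x=(x_1,\ldots,x_m)$ is a system of coordinates. Write $R/(x^r)$ for $R/x_1^r\sma\cdots\sma R/x_m^r$, so that $L(x^r)=F(R/(x^r),A)$. Theorem \ref{thm:koszul} gives
\[
Z\sma R/(x)\simeq F_B(L(x),A)\simeq F_B(B,A)=A.
\]
The composite $R/(x)\to Z\sma R/(x)\simeq A$ takes $1$ to $1$, so it is an equivalence. By (\ref{eq:prod}), this says that $R\to Z$ is an $A$-equivalence. Moreover $Z$ is $A$-local, because $F(Y,Z)=F_B(A\sma Y,A)$ for every $R$-module $Y$. This proves the first claim.

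The dual $F(R/(x^r),R)$ is built from suspensions of $R/(x)$. Therefore
\[
F_B(A,L(x^r))\simeq Z\sma F(R/(x^r),R)\simeq F(R/(x^r),R),
\]
compatibly as $r$ varies. The homotopy colimit of the $F(R/x_i^r,R)$ is the fiber of $R\to R[x_i^{-1}]$, whose $(d_i+1)$-fold suspension is $R[x_i^{-1}]/x_iR$. The second claim now follows from (\ref{eq:homology}).
\end{proof}

\subsection*{The general case}
To produce coordinates in general we need the ring structure of $B_*$. It is well known, see \cite[\S3]{An} and \cite{JW}, and it too follows from the Leibniz rule.

\begin{lemma}\label{lem:exterior}
The ring $B_*$ is the exterior algebra $\Lambda_{A_*}(\alpha_1,\ldots,\alpha_m)$.
\end{lemma}

\begin{proof}
For $U=\{i_1<\cdots<i_t\}$ put $\alpha_U=\alpha_{i_t}\cdots\alpha_{i_1}$. We first check that these monomials form a basis. Let $X_j=A\sma R/x_1\sma\cdots\sma R/x_j$ and $g_j=1\sma(h_1\cdots h_j):X_j\to B$, so that $g_m$ is an equivalence. For $w\in\pi_*X_{j-1}$ there are two maps from a suspension of $R/x_j$ to $X_j=X_{j-1}\sma R/x_j$, namely $h_j\cdot w$ followed by the inclusion of $X_{j-1}$, and $w\sma\mathrm{id}$. By (\ref{eq:ses}) their difference is $\sigma(w)\circ\beta$ for a class $\sigma(w)\in\pi_*X_j$, which projects to $\pm w$ in $\Sigma^{d_j+1}X_{j-1}$. So as $w$ runs through a basis of $\pi_*X_{j-1}$, the classes $w$ and $\sigma(w)$ form a basis of $\pi_*X_j$. By (\ref{eq:comm}) we have $g_j\sigma(w)=\alpha_jg_{j-1}(w)$, and the claim follows by induction on $j$.

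For the relations, put $\Delta(b)=b\cdot(1\otimes1)$ in $\pi_*(B\sma_AB)=B_*\otimes_{A_*}B_*$. Lemma \ref{lem:leibniz} gives $\Delta(\alpha_U)=\sum_{U=V\sqcup W}\pm\alpha_V\otimes\alpha_W$. Comparing coefficients, any $b$ with $\Delta(b)=b\otimes1+1\otimes b$ is a linear combination of the $\alpha_j$, and so vanishes if its degree is even. By Lemma \ref{lem:leibniz} again, $\alpha_i^2$ and $\alpha_i\alpha_j+\alpha_j\alpha_i$ satisfy this equation.
\end{proof}

\begin{lemma}\label{lem:q}
There are classes $q_i\in J$ of degree $-d_i-2$ with $\partial_jq_i=\delta_{ij}$.
\end{lemma}

\begin{proof}
The tensor product of the periodic resolutions of $A_*$ over the rings $\Lambda_{A_*}(\alpha_j)$ is a free resolution of $A_*$ over $B_*$, whose $t$-th term is generated in degrees congruent to $t$ modulo $2$. Removing the zeroth term leaves a resolution of the augmentation ideal $\Omega_*$. Hence the universal coefficient spectral sequence \cite[IV.4.1]{EKMM}
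\[
Ext^{*,*}_{B_*}(\Omega_*,A_*)\Longrightarrow\pi_*F_B(\Omega,A)
\]
lies in odd total degree. It collapses, and so converges strongly \cite[Theorem 7.1]{Bo}. Thus every $B_*$-linear map $\Omega_*\to A_*$ comes from a bimodule map. Realize the map that sends $\alpha_j$ to $\delta_{ij}$ and kills longer monomials by $\tilde q_i:\Omega\to\Sigma^{d_i+1}A$. Up to our choice of sign, $q_i$ is the composite $A\to\Sigma\Omega\to\Sigma^{d_i+2}A$.
\end{proof}

In the next statement $\Gamma=\Gamma_{R_*}[\bar q_1,\ldots,\bar q_m]$ is the free $R_*$-module on the divided powers $\gamma_{a_1}(\bar q_1)\cdots\gamma_{a_m}(\bar q_m)$, with $|\bar q_i|=d_i+2$. It is a module over $R_*[[q_1,\ldots,q_m]]$, where $q_i$ lowers $a_i$ by one and $\gamma_{-1}=0$.

\begin{theorem}\label{thm:general}
For any $A_\infty$ structure on $A=R/I$ there are power series $f_i\in R_*[[q_1,\ldots,q_m]]$ of degree $d_i$, without constant term, such that
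\begin{equation}
\pi_*THH_R(A)\cong R_*[[q_1,\ldots,q_m]]/(x_1-f_1,\ldots,x_m-f_m)
\end{equation}
as an $R_*$-algebra, and
\begin{equation}
\pi_*THH^R(A)\cong\Gamma/(x_1-f_1,\ldots,x_m-f_m)\Gamma
\end{equation}
as a module over it. The coefficient of $q_j$ in $f_i$ reduces to $c_{ij}$ modulo $I$. The unit $R\to THH_R(A)$ is the $A$-localization if and only if $C(\phi)$ is invertible.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:regular} to the coordinates $q$ and to $M=A$. We find that $Z_*$ is even, hence commutative, that $J$ is generated by the regular sequence $q$, and that $Z_*$ is $J$-adically complete. By regularity, $\bigoplus J^t/J^{t+1}=A_*[q_1,\ldots,q_m]$ \cite[Theorem 16.2]{Ma}. So there is a surjection $R_*[[q_1,\ldots,q_m]]\to Z_*$. As $x_i$ lies in $J$, we can write $x_i=f_i(q)$ in $Z_*$, where $f_i$ has no constant term. Applying $\partial_j$ to this equation and using Lemma \ref{lem:partial} gives the coefficient of $q_j$.

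Suppose a series $g$ of order $t$ lies in the kernel. Its part of order $t$ has coefficients in $I$, so it equals $\sum x_ig_i$ for forms $g_i$ of degree $t$ in the $q$'s. Then $g-\sum(x_i-f_i)g_i$ lies in the kernel and has order greater than $t$. Repeating this step and summing, we see that $g$ is in the ideal generated by the $x_i-f_i$.

The colimit of the modules $R_*[[q_1,\ldots,q_m]]/(q^r)$ along multiplication by $q_1\cdots q_m$ is $\Gamma$, with $q_i^{r-1-a}$ corresponding to $\gamma_a(\bar q_i)$. Dividing by the $x_i-f_i$ and using Proposition \ref{prop:homology} gives $\pi_*THH^R(A)$.

One direction of the last claim is Theorem \ref{thm:generic}. Conversely, if $Z_*=(R_*)^\wedge_I$ then $J=IZ_*$, so $q_i=\sum_lz_{il}x_l$ for some $z_{il}\in Z_*$. Applying $\partial_j$ shows that $(\epsilon(z_{il}))$ is an inverse of $C(\phi)$.
\end{proof}

\begin{remark}
Since coordinates always exist, the observation after Proposition \ref{prop:regular} shows that every $A_\infty$ bimodule structure on $R/I$ is equivalent to the standard one. So the theorem also calculates $THH(A;M)$ for all such bimodules $M$. In particular the $f_i$ cannot be prescribed freely by changing the bimodule structure with $A$ fixed, contrary to a statement in \cite[\S5]{An}.
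\end{remark}

\subsection*{The case of Morava $K$-theory}
Take $R=E_n$ and $A=K_n$, with any $A_\infty$ structure over $E_n$. By Theorem \ref{thm:general} and its proof, $\pi_0THH_{E_n}(K_n)$ is a complete regular local $\pi_0E_n$-algebra of dimension $n$ with residue field $k$. It is $\pi_0E_n$ itself exactly when $C(\phi)$ is invertible. To see that this case occurs, it is enough to smash together quotients by single elements, provided these are well chosen.

\begin{theorem}\label{thm:exists}
For every $p$ and $n$ there is an $A_\infty$ $E_n$-algebra structure on $K_n$ with $C(\phi)$ invertible. For any such structure,
\begin{equation}
THH_{E_n}(K_n)\simeq E_n\qquad\text{and}\qquad THH^{E_n}(K_n)\simeq E_n[I^{-1}]/IE_n.
\end{equation}
\end{theorem}

\begin{proof}
The second statement is Theorem \ref{thm:generic}, as $E_n$ is $I$-complete. For the first, write $E=E_n$ and let $x\neq0$ lie in the maximal ideal of $\pi_0E$. We recall from \cite{St} and \cite[\S3]{An} why $E/x$ has a unital multiplication, and why each one extends to an $A_\infty$ structure. Given an $A_{t-1}$ structure, the structure map with $t$ inputs is prescribed on the boundary of the $(t-2)$-dimensional associahedron, and wherever an input is the unit. What remains is a single cell of dimension $2t-2$. The obstruction to extending over it lies in $\pi_{2t-3}(E/x)=0$.

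Choose generators $x_1,\ldots,x_n$ of the maximal ideal and $A_\infty$ structures on the $E/x_i$, with multiplications $\phi_i$. Their smash product $K$ is a model of $K_n$ by (\ref{eq:prod}). By Remark \ref{rem:matrix} its commutator matrix is diagonal, and $c_{ii}$ is the reduction of $c(\phi_i)$ modulo $I$. Adding $v\beta\sma\beta$ to $\phi_i$ changes $c_{ii}$ by $-2v$. If $p$ is odd we can therefore make every $c_{ii}$ nonzero, and we are done.

Let $p=2$. If every $c(\phi_i)$ came from $I$, then $K$ would be homotopy commutative, because $I$ annihilates $[K\sma K,K]_*$. By W\"urgler's theorem \cite{Wu}, a homotopy commutative ring spectrum in which $2=0$ is a wedge of suspensions of $H\F_2$. This is impossible for $K$, since $H\F_2\sma_SE\simeq*$. So we may assume that $c_{11}\neq0$.

Put $x_i'=x_i$ if $c_{ii}\neq0$, and $x_i'=x_i+x_1$ otherwise. These elements also generate the maximal ideal. The form $c$ of $K$ is symmetric, and biadditive by Lemma \ref{lem:partial}. As $2=0$ in $K_*$, it follows that $c(x_i',x_i')\neq0$ for all $i$. Give $E/x_i'$ any $A_\infty$ structure, with multiplication $\phi_i'$, and let $h=h_{x_i'}:E/x_i'\to K$. The maps $h\phi_i'$ and $\phi(h\sma h)$ agree on the bottom cell, so they differ by some $v\beta\sma\beta$. Hence $c(\phi_i')$ reduces to $c(x_i',x_i')-2v\neq0$. The smash product of the $E/x_i'$ is the required structure.
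\end{proof}

\section{Morava $K$-theory over the sphere}\label{sec:sphere}
Finally we change the ground ring. The input about formal groups is the same as in \cite[\S6]{An}, and the argument is a form of the formal \'etaleness of $E_n$ over the $K(n)$-local sphere, see \cite{Ro}.

\begin{theorem}\label{thm:sphere}
Let $(E,K)$ be $(E_n,K_n)$ or $(\hEn,K(n))$, with any $A_\infty$ $E$-algebra structure on $K$. Then the canonical maps
\begin{equation}
THH^S(K)\lar THH^E(K)\qquad\text{and}\qquad THH_E(K)\lar THH_S(K)
\end{equation}
are equivalences.
\end{theorem}

\begin{proof}
Let $P=K\sma_SE$. We first show that $K\sma_PK\to K$ is an equivalence. By Landweber exactness $E_*E$ is flat over $E_*$, so $P_*$ is the commutative ring $E_*E/I$. It maps onto $K_*$, so by the K\"unneth spectral sequence it suffices to show that $Tor_t^{P_*}(K_*,K_*)=0$ for $t>0$.

For $E=E_n$ we have $P_*=P_0[u^{\pm1}]$, where $P_0$ classifies isomorphisms between two copies of the formal group. This is a perfect $\F_p$-algebra \cite[Remark 17.4 and Corollary 21.6]{Re}. For any diagram $T'\leftarrow T\to T''$ of perfect $\F_p$-algebras, $Tor^T_t(T',T'')=0$ for $t>0$ \cite[Lemma 3.16]{BS}, which settles this case. For $E=\hEn$ we have \cite[\S6.1]{Ra}
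\[
P_*=K(n)_*[t_1,t_2,\ldots]/(v_nt_i^{p^n}-v_n^{p^i}t_i).
\]
Here $K_*$ is obtained from $P_*$ by inverting the elements $v_n^{p^i}-v_nt_i^{p^n-1}$, so it is flat.

Now let $B=K\sma_EK^{op}$ and $B'=K\sma_SK^{op}$. Both $P$ and $B'$ are algebras over $E\sma_SE$, and base change along the multiplication $E\sma_SE\to E$ takes them to $K$ and $B$ respectively. Therefore
\[
B\sma_{B'}K\simeq E\sma_{E\sma_SE}K\simeq K\sma_PK,
\]
compatibly with the maps to $K$. So the map of $B$-modules $B\sma_{B'}K\to K$ is an equivalence. Applying $K\sma_B-$ and $F_B(-,K)$ to it gives the two maps in the statement.
\end{proof}

\begin{corollary}
For any $A_\infty$ $E_n$-algebra structure on $K_n$, Theorem \ref{thm:general} calculates $\pi_*THH_S(K_n)$ and $\pi_*THH^S(K_n)$. The map $E_n\to THH_S(K_n)$ is an equivalence if and only if $C(\phi)$ is invertible, and such structures exist for every $p$ and $n$.
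\end{corollary}

\end{document}
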